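\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Perf}{\operatorname{Perf}_{\mathrm{dg}}}
\DeclareMathOperator{\Hoch}{Hoch}
\DeclareMathOperator{\Nonreg}{Nonreg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
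\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Hochschild homology of curved complete intersections]{On the Hochschild homology of curved complete intersections and the Connes operator in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a de Rham model for the Hochschild homology of the dg category of perfect curved modules over any local complete intersection ring essentially of finite type over a regular base. This extends a theorem of Walker about smooth algebras over an excellent regular base. If the model has $n$ variables and the primes up to $(n+1)/2$ are invertible, the Connes operator corresponds to the de Rham differential. Some such hypothesis is necessary: in every positive characteristic there is a smooth curved algebra for which no isomorphism matches the two operators.
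\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless we say otherwise, rings are commutative, $\Z$-graded and zero in odd degrees, and their elements and ideals are homogeneous. A \emph{curved ring} $(A,w)$ is a ring with a chosen element $w$ of degree two. A \emph{curved module} over it is a graded $A$-module with an $A$-linear operator $\delta$ of degree one such that $\delta^2=w$. Those that are finitely generated and projective over $A$ are called \emph{perfect}, and they form a dg category $\Perf(A,w)$.

Walker \cite[Theorem 1.1]{Walker} computed the Hochschild homology of $\Perf(A,w)$ when $A$ is essentially smooth over a regular, excellent ring $k$. When $k$ contains $\Q$, he also identified the Connes operator with the de Rham differential. Our main theorem drops excellence, allows $A$ to be singular, and inverts only finitely many primes.

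\begin{thm}\label{main}
Let $k$ be a regular ring and $(A,w)$ a curved ring with $A=P/(g_1,\dots,g_c)$, where $P$ is an essentially smooth $k$-algebra and $g_1,\dots,g_c$ is a regular sequence. Lift $w$ to $\tilde w\in P$, let $s_i$ be a variable of degree $2-|g_i|$, and set
$$
S=P[s_1,\dots,s_c],\qquad W=\tilde w+\sum_i s_ig_i,\qquad
\Phi=\{\fq\in\Nonreg(S,W)\mid S/\fq \text{ is finite over } P\}.
$$
Then in the derived category of dg $P$-modules we have
$$
HH(\Perf(A,w))\cong \RG_\Phi(\Omega^\cdot_{S/k},dW).
$$
Suppose moreover that $S$ has relative dimension at most $n$ over $k$.
\begin{enumerate}
\item If all primes $p\le (n+1)/2$ are invertible in $k$, this isomorphism may be chosen to come from one in the derived category of mixed complexes, matching the Connes operator with the de Rham differential.
\item If $c=0$ and all primes $p\le n$ are invertible in $k$, it may also be chosen naturally in $(A,w)$.
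\end{enumerate}
\end{thm}

Here $HH$ is derived Hochschild homology relative to $k$. A sequence is called regular if its Koszul complex is a resolution. The dg module $(\Omega^\cdot_{S/k},dW)$ is $\bigoplus_j\Sigma^j\Omega^j_{S/k}$ with differential $dW\wedge-$. The set $\Nonreg(S,W)$ consists of the primes $\fq$ with $W\in\fq^2S_\fq$, and $\RG_\Phi$ is local cohomology along the specialization closed set $\Phi$. The sign of the Connes operator is a matter of convention, and ``matching'' is meant up to one universal sign.

Every local complete intersection ring essentially of finite type over $k$ has a presentation as in the theorem (Lemma \ref{present}), whether or not it is flat over $k$. For $c=0$ we have $(S,W)=(A,w)$ and $\Phi=\Nonreg(A,w)$, which gives Walker's formula without excellence.

One would like to remove the condition on primes from (1). Our second theorem shows that this is impossible in every positive characteristic, even in Walker's setting and even if naturality, $A$-linearity and higher homotopies are all given up.

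\begin{thm}\label{counter}
Let $F$ be a field of characteristic $p>0$ and let $n=4p-2$. Let $k$ be the polynomial ring over $F$ on variables $H_{ab}$ $(1\le a<b\le n)$ and $\xi_1,\dots,\xi_n$ of degree two, and set
$$
A=k[x_1,\dots,x_n],\qquad |x_a|=0,\qquad w=\sum_{a<b}H_{ab}x_ax_b+\sum_a\xi_ax_a .
$$
No isomorphism $HH(\Perf(A,w))\cong\RG_{\Nonreg(A,w)}(\Omega^\cdot_{A/k},dw)$ in the derived category of dg $k$-modules carries the Connes operator to the de Rham differential or to its negative.
\end{thm}

For $A$-linear isomorphisms, $3p-2$ variables suffice, and three suffice if $p=2$ (Remark \ref{Alinear}). Since (1) covers $n\le 2p-2$ in characteristic $p$, it is sharp for $p=2$. For odd $p$ we do not settle the range $2p-1\le n\le 3p-3$. In all characteristics, Theorem \ref{trace} gives a natural substitute for the de Rham complex, of finite rank, that does carry the Connes operator.

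\subsection{The case when $A$ is regular}
Here the finiteness condition in $\Phi$ is automatic.

\begin{cor}\label{regular}
If $A$ is regular in Theorem \ref{main}, then $HH(\Perf(A,w))\cong\RG_{\Nonreg(S,W)}(\Omega^\cdot_{S/k},dW)$.
\end{cor}

For instance, let $V$ be a discrete valuation ring with uniformizer $\pi$, let $k=V[t^{\pm1}]$ with $|t|=2$, and take $A=k[x,y]/(xy-\pi)$ and $w=\pi t$. Writing $s=zt$, we have $W=t(\pi+z(xy-\pi))$, and the local cohomology is taken at the single prime $(\pi,x,y,z-1)$.

In characteristic zero we can also dispense with finite generation. The next result applies, for example, to power series rings.

\begin{cor}\label{large}
Let $Q$ be any ungraded regular ring containing a field $F$ of characteristic zero, and let $f\in Q$. Put $k=F[t^{\pm1}]$ and $(A,w)=(Q[t^{\pm1}],ft)$. Then $HH(\Perf(A,w))\cong\RG_{\Nonreg(A,w)}(\Omega^\cdot_{A/k},dw)$, and the Connes operator is matched with the de Rham differential.
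\end{cor}

\subsection{A singular example}
Let $F$ be a field, $k=F[t^{\pm1}]$, $A=k[x]/(x^2)$ and $w=0$. Writing $s=yt$, we have $W=tyx^2$. The set $\Nonreg(S,W)$ is the line $x=0$, while $\Phi$ consists of its closed points only. Thus
$$
HH(\Perf(A,0))\cong\bigoplus_{\fm\in\Phi}\RG_\fm(\Omega^\cdot_{k[x,y]/k},\,t\,d(yx^2)),
$$
an infinite sum of nonzero terms. The point $y=\lambda$ comes from the two-periodic complex with maps $x$ and $\lambda x$. Taking this ring $A$ as the base shows that $k$ must be assumed regular in Theorem \ref{main}; see Example \ref{badbase}.

\subsection{Connections with other results}
Walker's theorem builds on computations over fields by Dyckerhoff \cite{Dyck}, Segal \cite{Segal}, Polishchuk--Positselski \cite{PP}, Efimov--Positselski \cite{EP} and Efimov \cite{Ef}. Kundu and Sreedhar \cite{KS}, extending work of Preygel \cite{Preygel}, have recently treated quasi-smooth derived stacks over a field of characteristic zero. They study \emph{coherent} factorizations, which for singular rings form a different category from ours.

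The passage from $(A,w)$ to $(S,W)$ is a form of Kn\"orrer periodicity, familiar from \cite{Orlov, BurkeWalker, Hirano}; what we need in addition is that the perfect modules account for exactly the support $\Phi$. Part (2) of Theorem \ref{main} rests on the known fact that the Hochschild--Kostant--Rosenberg (HKR) map only needs $n!$ to be invertible \cite{Yek}, which is noted for curved algebras in \cite[Remark 8.2]{PS}. Antieau, Bhatt and Mathew \cite{ABM} showed that the HKR decomposition can fail for smooth projective varieties in characteristic $p$. In Theorem \ref{counter} the space is affine and the HKR formula holds; it is the Connes operator that differs.

\section{Outline of the proofs of the main results}

The proof of Theorem \ref{main} has three steps.

In Section \ref{sec:trace} we treat a smooth curved algebra $(S,W)$ and an arbitrary full subcategory $C$ of $\Perf(S,W)$. A supertrace maps the Hochschild complex of $C$ to a finite quotient $J$ of the Hochschild complex of $S$. By passing to residue fields, we show that it identifies $HH(C)$ with the local cohomology of $J$ along the support of $C$. This takes the place of the classification of thick subcategories used in \cite{Walker}.

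In Section \ref{sec:ci} we embed $\Perf(A,w)$ in $\Perf(S,W)$ as a subcategory with support $\Phi$.

In Section \ref{sec:adams} we transfer the mixed structure of $J$ to differential forms. The $m$-th term of the transferred differential raises form degree by $2m-1$. For $m\ge2$, Adams operations show that it can be removed once $m!$ is invertible.

Theorem \ref{counter} is proved in Section \ref{sec:counter}. For quadratic $w$ the transferred Connes operator has a closed form, and a count of matchings in a complete graph shows that its $p$-th term cannot be removed.

\section{Background on local cohomology and supports}

\subsection{Notation and terminology}
We write $\Spec^*(S)$ for the set of homogeneous primes of $S$, $S_\fp$ for the homogeneous localization and $\kappa(\fp)$ for its graded residue field. A ring is \emph{regular} if it is noetherian and each $S_\fp$ has finite global dimension. An \emph{essentially smooth} algebra is a homogeneous localization of a smooth one. A dg module $M$ is \emph{h-flat} if $M\otimes-$ preserves exact dg modules.

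\begin{lem}\label{hflat}
A dg module $M$ over a regular ring is h-flat if its underlying graded module is flat.
\end{lem}

\begin{proof}
We may assume that the ring has finite global dimension. An exact dg module that is projective as a graded module is then contractible: its module of cycles is, up to shift, a syzygy of itself, hence projective. So every exact dg module has a finite resolution by contractible ones, and this resolution stays exact after tensoring with $M$.
\end{proof}

For a $k$-linear dg category $C$, let $\Hoch(C)$ be its normalized Hochschild complex, formed with direct sums, with Connes operator $B$. It represents $HH(C)$ when the hom complexes are h-flat over $k$; in general one first replaces $C$ by a quasi-equivalent category of this kind. The mixed complex $HH(C)$ is Morita invariant \cite{Keller}.

\subsection{Local cohomology}
Let $S$ be noetherian and let $Z\subseteq\Spec^*(S)$ be specialization closed. The functor $\RG_Z$ is the colimit of the functors $\RG_V$ over closed $V\subseteq Z$. The \emph{fiber} of a dg module $M$ at $\fp$ is $M\Lotimes_S\kappa(\fp)$. The fibers of $\RG_ZM$ agree with those of $M$ on $Z$ and vanish elsewhere.

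\begin{lem}\label{fibers}
Suppose the fibers of $M$ vanish outside $Z$, and $M\to N$ is an isomorphism on the fibers at points of $Z$. Then $M\leftarrow\RG_ZM\to\RG_ZN$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
It suffices to show that a non-exact dg module $T$ has a nonzero fiber. Choose an ideal $\fa$ maximal with $T\Lotimes_SS/\fa\neq0$. A prime filtration of $S/\fa$ shows that $\fa$ is prime. By maximality, every element outside $\fa$ acts invertibly on $T\Lotimes_SS/\fa$, which is therefore the fiber at $\fa$.
\end{proof}

The operator $B$ is not $S$-linear, so we apply local cohomology to presheaves. For a presheaf $\mathcal M$ of mixed complexes on the basic open sets $D(f)$, put
$$
\RG_Z\mathcal M=\colim_{V\subseteq Z}\ \fib\Big(\mathcal M(D(1))\to\holim_{D(f)\cap V=\emptyset}\mathcal M(D(f))\Big).
$$
All our presheaves will be quasi-isomorphic, after forgetting $B$, to $D(f)\mapsto M[1/f]$ for a dg module $M$. The formula then equips $\RG_ZM$ with a mixed structure, computed for closed $Z$ by the usual \v{C}ech complex. A mixed structure on $M$ given by a differential operator defines such a presheaf, since differential operators extend uniquely to localizations. So does $D(f)\mapsto\Hoch(C[1/f])$ for an $S$-linear dg category $C$ with h-flat hom complexes, since Hochschild homology commutes with central localization.

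\subsection{Supports}

\begin{lem}\label{acyclic}
Let $N$ be a curved $(S,W)$-module whose underlying module is a finite sum $\bigoplus_jN_j$. Suppose its operator is $\partial+\delta'$, where $\partial$ is an exact differential lowering $j$ by one and $\delta'$ does not lower $j$. Then $\Hom_S(E,N)$ is exact for every perfect $E$.
\end{lem}

\begin{proof}
As $E$ is projective, $\partial$ is exact on $\Hom_S(E,N)$. The lowest component $z_j$ of a cycle $z$ satisfies $\partial z_j=0$, so $z_j=\partial y_{j+1}$. Subtracting the boundary of $y_{j+1}$ raises the index of the lowest component. After finitely many steps we reach zero.
\end{proof}

For perfect $E$, let $\supp E$ be the set of primes $\fp$ such that $E\otimes_S\kappa(\fp)$ is not contractible. The following is part of Briggs' results in \cite[Appendix A]{Walker}; we include a short proof.

\begin{lem}\label{support}
Let $S$ be regular. Then $\supp E$ is the support of the module $H\End_S(E)$, and the union of these sets over all $E\in\Perf(S,W)$ is $\Nonreg(S,W)$.
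\end{lem}

\begin{proof}
Splitting off contractible summands of rank two, we may write $E_\fp$ as the sum of a contractible module and a module $E'$ with $\delta E'\subseteq\fp E'$. Both descriptions of the support say that $E'\ne0$. In that case $W=\delta^2$ lies in $\fp^2S_\fp$.

Conversely, let $\fp\in\Nonreg(S,W)$. Then $S/\fp$ is a curved module with $\delta=0$. Curved modules are graded modules over $S[\delta]=S\oplus S\delta$, and $S/\fp$ has finite projective dimension over $S$. Truncating a free resolution over $S[\delta]$ thus gives a finite resolution of $S/\fp$ by perfect curved modules. Let $E$ be its totalization. Write $W=\sum x_iy_i$ with $x_i,y_i\in\fp S_\fp$, and let $K$ be the corresponding Koszul factorization over $S_\fp$. By Lemma \ref{acyclic}, $\Hom(K,E_\fp)$ is quasi-isomorphic to $\Hom(K,\kappa(\fp))$, which is nonzero and has zero differential. Hence $\fp\in\supp E$.
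\end{proof}

\section{A finite model for the Hochschild complex}\label{sec:trace}

In this section $k$ is regular, $S$ is essentially smooth over $k$ of relative dimension at most $n$, and $\Omega=\Omega^\cdot_{S/k}$.

We write the $j$-chains of $\Hoch(S)$ as $a_0[a_1|\cdots|a_j]$ and its differential as $b$. The shuffle product makes $\Hoch(S)$ a strictly commutative dg $S$-algebra with divided powers. Let $I_j$ be the kernel of multiplication $S^{\otimes(j+1)}\to S$, and let $J$ be the normalized complex of the cyclic ring $S^{\otimes(j+1)}/I_j^{\,n+1}$, $j\ge0$. This is a finite version of the completed complex of \cite{Yek}. It is a quotient of $\Hoch(S)$ both as a dg algebra and as a mixed complex. Multiplication by $[W]=B(W)$ squares to zero and anticommutes with $b$ and $B$, so we have a mixed complex
$$
J(S,W)=(J,\ b+[W],\ B).
$$
The formation of $J$ commutes with localization. Moreover $B$ is a differential operator on $J$: it is a signed sum of ring maps that permute tensor factors and insert a unit, and commuting such a map with an element of $S$ multiplies it by an element of $I_{j+1}$.

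\begin{thm}\label{trace}
Let $C$ be a full dg subcategory of $\Perf(S,W)$ and let $Z=\bigcup_{E\in C}\supp E$. Then $\Hoch(C)$ and $\RG_ZJ(S,-W)$ are joined by $S$-linear quasi-isomorphisms that commute with $B$. For $C=\Perf(S,W)$ these are natural in $(S,W)$.
\end{thm}

We first compare $J$ with differential forms. Choose an $S$-linear section of the map $a_0[a_1]\mapsto a_0\,da_1$ onto $\Omega^1_{S/k}$, and extend it to a map of dg algebras $\iota\colon(\Omega,0)\to\Hoch(S)$. By the HKR theorem, $\iota$ is a quasi-isomorphism. Choose a $2$-chain $h$ of total degree zero with
\begin{equation}\label{h}
bh=\iota(dW)-[W],
\end{equation}
and let $e^h$ be the sum of its divided powers.

\begin{lem}\label{model}
The complex $(J,b)$ consists of finitely generated projective $S$-modules and has no $j$-chains for $j>n$. The maps
$$
\iota\colon(\Omega,0)\to(J,b)\qquad\text{and}\qquad e^h\iota\colon(\Omega,dW)\to(J,b+[W])
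$$
are quasi-isomorphisms of dg $S$-modules.
\end{lem}

\begin{proof}
Filter $J$ by the powers of the ideals $I_j$. By smoothness, $I_j^i/I_j^{i+1}=\Sym^i_S((\Omega^1_{S/k})^{\oplus j})$. Hence the $i$-th graded piece of $J$, for $0\le i\le n$, is the weight $i$ part of the reduced bar complex of $\Sym_S\Omega^1_{S/k}$. This is a complex of finitely generated projective modules in degrees $j\le i$. Its only homology is $\Omega^i_{S/k}$ in degree $i$, spanned by products of $1$-chains. So $\iota$ is a quasi-isomorphism on graded pieces.

The sum $e^h$ is finite in $J$, and \eqref{h} gives $(b+[W])e^h=e^h\iota(dW)$. Thus $e^h\iota$ is a chain map. On graded pieces it agrees with $\iota$, because $h$ and $[W]$ raise the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $E$ be perfect, and choose a graded module $E'$ with $E\oplus E'$ free of finite rank. The sum of $E\oplus\Sigma^{-1}E$ and the contractible curved module $S[\delta]\otimes_SE'$ is free over $S$. By Morita invariance we may therefore replace $C$ by the category of those free curved modules, with chosen bases, that lie in its thick closure. This does not change $Z$.

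Define $\Tr\colon\Hoch(C)\to J(S,-W)$ by
$$
\Tr(\varphi_0[\varphi_1|\cdots|\varphi_j])=\sum_{i_0,\dots,i_j\ge0}(-1)^{i_0+\dots+i_j}
\str\big(\varphi_0[\underbrace{\delta|\cdots|\delta}_{i_0}|\varphi_1|\cdots|\varphi_j|\underbrace{\delta|\cdots|\delta}_{i_j}]\big).
$$
Here $\str$ is the generalized supertrace, which turns a chain of matrices into the signed sum of the chains of their entries over cyclically matching indices. The sum is finite in $J$. This is the map used in \cite{Segal} and \cite{BW}, and it commutes with the differentials and with $B$; see \cite[\S3]{BW} and \cite[\S2.2]{CKK}. (These sources work over a field, but the identities are formal and hold over any $k$.) Shuffling scalars into a chain commutes with inserting copies of $\delta$ and with $\str$. So $\Tr$ is a map of dg modules over $\Hoch(S)$. It is natural for base change, and in particular it extends to presheaves. It remains to check the hypotheses of Lemma \ref{fibers}.

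Fix a prime $\fp$ and write $\kappa=\kappa(\fp)$. By Lemma \ref{hflat}, the fibers in question are computed by ordinary tensor products. Put $R=\Hoch(S)\otimes_S\kappa$. This dg algebra is augmented to $\kappa$ and has homology $\Omega\otimes_S\kappa$. Its truncations by chain length form a finite filtration whose subquotients are quasi-isomorphic to sums of shifts of $\kappa$. Therefore $-\Lotimes_R\kappa$ detects exactness of dg $R$-modules.

The unnormalized $j$-chains of $C$ are h-flat over the regular ring $S^{\otimes(j+1)}$. Tensoring them with $\kappa$ over this ring gives the $j$-chains, relative to $\kappa$, of the category $C_\kappa=C\otimes_S\kappa$. The Eilenberg--Zilber theorem, applied to the two-sided bar construction, now gives
$$
(\Hoch(C)\otimes_S\kappa)\Lotimes_R\kappa\simeq\Hoch(C)\Lotimes_{\Hoch(S)}\kappa\simeq\Hoch(C_\kappa/\kappa).
$$
If $\fp\notin Z$, all objects of $C_\kappa$ are contractible, so the fiber of $\Hoch(C)$ vanishes.

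Let $\fp\in Z$. Then $W\in\fp^2S_\fp$ by Lemma \ref{support}, so $W$ and $dW$ vanish at $\fp$. Choose $h$ as in \eqref{h} for $-W$. By Lemma \ref{model}, multiplication by $e^h$ is a quasi-isomorphism of dg $R$-modules $R\to J(S,-W)\otimes_S\kappa$. It is compatible with the projections onto the $0$-chains $\kappa$. Hence the second map in
$$
\Hoch(C_\kappa/\kappa)\xrightarrow{\ \Tr\ }(J(S,-W)\otimes_S\kappa)\Lotimes_R\kappa\longrightarrow\kappa
$$
is an isomorphism. The composite is the ordinary supertrace. Now $C_\kappa$ is a category of finite dimensional dg $\kappa$-modules, not all exact. It is thus Morita equivalent to $\kappa$, and its supertrace is a quasi-isomorphism. It follows that $\Tr$ is an isomorphism on the fiber at $\fp$.
\end{proof}

\begin{ex}\label{badbase}
Let $k=\kappa[x]/(x^2)$ with $\kappa=F[t^{\pm1}]$, and take $A=k$ and $w=0$. The formula of Theorem \ref{main} would give $HH(\Perf(k,0))\cong k$. Every perfect module is homotopy equivalent to one of the form $(V\otimes_\kappa k,x\theta)$, with $\theta$ an operator of degree one on $V$. By Fitting's lemma it is a sum of one with $\theta$ nilpotent and one with $\theta$ invertible. Hom complexes between the two types are exact, so $HH(\Perf(k,0))$ is a sum of two terms. Each type contains a nonzero object $E$ with $\theta^2$ a scalar. Then $[\theta,-]$ squares to zero, so $\End(E)$ is h-flat. The supertrace $\Hoch(\End(E))\to k$ is a quasi-isomorphism on the only fiber, hence a quasi-isomorphism. Thus $k$ is a summand of both terms, and the formula fails.
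\end{ex}

\section{Completion of the proof of the first part of Theorem \ref{main}}\label{sec:ci}

We use the notation of Theorem \ref{main}.

\begin{thm}\label{embed}
The $P$-linear dg category $\Perf(A,w)$ is quasi-equivalent to a full dg subcategory $C$ of $\Perf(S,W)$ with $\bigcup_{E\in C}\supp E=\Phi$.
\end{thm}

Let $K=P\langle e_1,\dots,e_c\rangle$, with $\partial e_i=g_i$, be the Koszul algebra. Regard $X\in\Perf(A,w)$ as a module over $P[\delta]$, where $\delta^2=\tilde w$. Resolve $X$ by a semifree dg module over $K\otimes_PP[\delta]$ that is finitely generated in each homological degree, and take its canonical truncation in degrees $\le c$. Since $X$ has projective dimension at most $c$ over $P$, we obtain a finite resolution $F_\bullet\to X$ by perfect curved $(P,\tilde w)$-modules on which $K$ acts. Let $(F,\delta_F)$ be its totalization, and set
$$
E_X=\Big(F\otimes_PS,\ \delta_F+\sum_is_ie_i\Big).
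$$
This is a perfect $(S,W)$-module, with a surjection $\epsilon_X$ onto the curved $(S,W)$-module $X[s]=X\otimes_PS$.

\begin{lem}\label{homs}
For $X,Y\in\Perf(A,w)$ and $E\in\Perf(S,W)$, the maps
$$
\Hom_S(E,E_Y)\to\Hom_S(E,Y[s])\qquad\text{and}\qquad\Hom_A(X,Y)\to\Hom_S(E_X,Y[s])
$$
induced by $\epsilon_Y$ and $\epsilon_X$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
For the first map, apply Lemma \ref{acyclic} to $\ker\epsilon_Y$, graded by homological degree.

The target of the second map is the direct sum totalization of the complex of dg modules with terms
$$
T^m=\bigoplus_{j+2(a_1+\dots+a_c)=m}\Hom_P(F_j,Y)\,s_1^{a_1}\cdots s_c^{a_c}
$$
and differential induced by $\partial+\sum s_ie_i$. This complex is obtained by applying $\Hom_A(-,Y)$ to the Eisenbud--Shamash complex of $F_\bullet$, which is a projective resolution of $X$ over $A$ \cite[Theorem 7.2]{Eis}. Since $X$ is projective over $A$, the sequence $0\to\Hom_A(X,Y)\to T^0\to T^1\to\cdots$ is exact. It is the union of its canonical truncations, which are bounded and exact. So its direct sum totalization is exact.
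\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $C$ consist of the objects $E_X$. The fiber products
$$
\Hom_S(E_X,E_Y)\times_{\Hom_S(E_X,Y[s])}\Hom_A(X,Y)
$$
are the hom complexes of a dg category that maps to both $C$ and $\Perf(A,w)$. The first map in Lemma \ref{homs} is surjective, so that lemma shows that both functors are quasi-equivalences.

In particular the $S$-algebra $H\End_S(E_X)\cong H\End_A(X)$ is finite over $P$. By Lemma \ref{support}, $\supp E_X\subseteq\Phi$.

Conversely, let $\fq\in\Phi$. By Lemma \ref{support} there is a perfect $E$ with $\fq\in\supp E$. As $S/\fq$ is finite over $P$, the ideal $\fq$ contains a monic polynomial $m_i\in P[s_i]$ for each $i$. The module $\bar E=E/(m_1,\dots,m_c)E$ is finitely generated and projective over $P$, so $X=\bar E\otimes_PA$ belongs to $\Perf(A,w)$. Write $\sigma_i$ for the action of $s_i$ on $\bar E$, and consider the curved $(S,W)$-module
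$$
E'=\Big(\bar E\otimes_PK\otimes_PS,\ \ \delta_{\bar E}+\partial+\sum_i(s_i-\sigma_i)e_i\Big),
$$
where $S$ acts on the last factor. For the differential $\partial$ alone, $E'$ is a resolution of $X[s]$. For the differential $\sum(s_i-\sigma_i)e_i$ alone, its only homology is a copy of $\bar E$ in top exterior degree. We obtain surjections of curved modules from $E'$ to $X[s]$ and to a shift of $\bar E$. Lemma \ref{acyclic} applies to their kernels, graded by exterior degree and by its negative respectively. Hence, up to shift, there are $S$-linear quasi-isomorphisms
$$
\Hom_S(E,E_X)\simeq\Hom_S(E,X[s])\simeq\Hom_S(E,E')\simeq\Hom_S(E,\bar E).
$$
The last complex is quasi-isomorphic to the tensor product of $\End_S(E)$ with the Koszul complex on $m_1,\dots,m_c$. Both factors have nonzero fiber at $\fq$. So $\fq\in\supp E_X$.
\end{proof}

Theorems \ref{embed} and \ref{trace} and Lemma \ref{model} now give
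\begin{equation}\label{chain}
HH(\Perf(A,w))\cong\RG_\Phi J(S,-W)\cong\RG_\Phi(\Omega^\cdot_{S/k},-dW)\cong\RG_\Phi(\Omega^\cdot_{S/k},dW),
\end{equation}
which is the first part of Theorem \ref{main}. The first isomorphism respects $B$. The last is multiplication by $(-1)^j$ on $j$-forms, and it changes the sign of the de Rham differential.

\begin{proof}[Proof of Corollary \ref{regular}]
Let $\fq\in\Nonreg(S,W)$ and $\fp=\fq\cap P$. Then $\fp$ contains $g_i=\partial W/\partial s_i$ and $\tilde w$. The cotangent space of $P_\fp$, tensored with $\kappa(\fq)$, embeds in that of $S_\fq$, so $\tilde w+\sum s_ig_i$ vanishes in it. Since $A$ is regular, the $g_i$ are linearly independent there. Hence the residues of the $s_i$ lie in $\kappa(\fp)$ and are determined by $\fp$, and $w\in\fp^2A_\fp$. In particular $\fq$ is the only point of $\Nonreg(S,W)$ over $\fp$. By Lemma \ref{support} there is an $X$ with $H\End_A(X)_\fp\ne0$. Then $\supp E_X$ contains a point over $\fp$, so $\fq\in\Phi$.
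\end{proof}

\begin{lem}\label{present}
Every local complete intersection ring $A$ essentially of finite type over a regular ring $k$ has a presentation as in Theorem \ref{main}.
\end{lem}

\begin{proof}
Write $A=P_0/\fa_0$ with $P_0$ essentially smooth. The projective module $\fa_0/\fa_0^2$ is the image of an idempotent matrix. Let $P_1$ be the smooth $P_0$-algebra generated by the entries of a universal idempotent matrix of the same size and degrees. The conormal module of $P_1\to A$ is $\fa_0/\fa_0^2\oplus(\Omega^1_{P_1/P_0}\otimes_{P_1}A)$, so it is extended from a finitely generated projective $P_1$-module $M$. Choose $M'$ with $M\oplus M'$ free of finite rank, and let $\fa$ be the kernel of $\Sym_{P_1}(M')\to P_1\to A$. Then $\fa/\fa^2$ is free. By Nakayama's lemma, a lift of a basis generates $\fa$ after inverting an element of $1+\fa$. Since $\fa$ is locally generated by a regular sequence, this lift is a regular sequence.
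\end{proof}

\section{Connes operators when small primes are invertible}\label{sec:adams}

We return to the notation of Section \ref{sec:trace}, and let $u$ be a variable of degree two.

\begin{thm}\label{formal}
If all primes $p\le(n+1)/2$ are invertible in $k$, there is a $k[u]$-linear chain map
$$
\textstyle\sum_i\phi_iu^i\colon(\Omega[u],\ dW+ud)\to(J[u],\ b+[W]+uB)
$$
in which each $\phi_i$ is a differential operator and $\phi_0$ is an $S$-linear quasi-isomorphism.
\end{thm}

We use the Adams operations $\psi^\lambda$, for integers $\lambda\ge1$, defined as the convolution powers of the identity of the shuffle Hopf algebra $\Hoch(S)$. By \cite[\S\S4.5--4.6]{Loday}, they are $S$-algebra endomorphisms, they act on $j$-chains by integer combinations of permutations, and
$$
\psi^\lambda[a]=\lambda[a],\qquad\psi^\lambda b=b\psi^\lambda,\qquad\psi^\lambda B=\lambda B\psi^\lambda .
$$
Permutations preserve the ideals $I_j$, so $\psi^\lambda$ acts on $J$.

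\begin{proof}[Proof of Theorem \ref{formal}]
By Lemma \ref{model}, $\iota$ is part of an $S$-linear contraction of $(J,b)$ onto $(\Omega,0)$, with projection $\rho$ and homotopy $\eta$. Introduce a bookkeeping variable $\tau$ and perturb $b$ by $\Delta=\tau[W]+uB$. Both $\Delta$ and $\eta$ raise chain length by one, so all sums below are finite. The homological perturbation lemma gives a differential
$$
D=\sum_{m\ge1}D_m,\qquad D_m=\pm\rho\Delta(\eta\Delta)^{m-1}\iota,
$$
on $\Omega[\tau,u]$, and inverse homotopy equivalences $\iota_\infty=\sum\pm(\eta\Delta)^m\iota$ and $\rho_\infty=\sum\pm\rho(\Delta\eta)^m$ between $(\Omega[\tau,u],D)$ and $(J[\tau,u],b+\Delta)$. The term $D_m$ has degree $m$ in $(\tau,u)$ and raises form degree by $2m-1$. Since $B$ induces $d$ on homology, $D_1=\tau\,dW+ud$. Call an operator \emph{admissible} if it is a polynomial in $\tau,u$ whose coefficients are differential operators, and it is $S$-linear at $u=0$. All operators in this proof are admissible.

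Let a superscript $(\lambda)$ denote the substitution $(\tau,u)\mapsto(\lambda\tau,\lambda u)$. We have $\psi^\lambda(b+\Delta)=(b+\Delta^{(\lambda)})\psi^\lambda$. Hence $\Psi=\rho_\infty^{(\lambda)}\psi^\lambda\iota_\infty$ satisfies
\begin{equation}\label{Psi}
\Psi D=D^{(\lambda)}\Psi .
\end{equation}
Its component $\Psi_r$ of degree $r$ in $(\tau,u)$ raises form degree by $2r$, and $\Psi_0$ is multiplication by $\lambda^j$ on $j$-forms.

Let $m\ge2$, and suppose that $D_i=0$ for $1<i<m$. The part of \eqref{Psi} of degree $m$ is
$$
(\lambda^{2m-1}-\lambda^m)D_m\Psi_0=\lambda D_1\Psi_{m-1}-\Psi_{m-1}D_1 .
$$
Let $\Theta$ be multiplication by $\lambda^{n-j}$ on $j$-forms, so that $\Psi_0\Theta=\lambda^n$ and $D_1\Theta=\lambda\Theta D_1$. Multiplying by $\Theta$ on the right gives
$$
\lambda^{n+m}(\lambda^{m-1}-1)D_m=[D_1,\ \lambda\Psi_{m-1}\Theta].
$$
No prime $p>m$ divides all of the integers $\lambda^{n+m}(\lambda^{m-1}-1)$, as one sees by taking $\lambda$ to be a primitive root modulo $p$. If $D_m\ne0$, then $2m-1\le n$, so the primes $p\le m$ are invertible. Therefore $D_m=[D_1,G]$ for an admissible $G$ that has degree $m-1$ in $(\tau,u)$ and raises form degree by $2m-2$. Replace $D$ by $(1+G)D(1+G)^{-1}$ and each $\Psi$ by $(1+G^{(\lambda)})\Psi(1+G)^{-1}$. The properties listed above persist, and now $D_m=0$.

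After finitely many steps we have conjugated $D$ to $D_1$ by an admissible automorphism. Compose with $\iota_\infty$ and set $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
The map in Theorem \ref{formal} is a strongly homotopy linear quasi-isomorphism of mixed complexes. It therefore determines, functorially, an isomorphism in their derived category with underlying map $\phi_0$; see \cite{Kassel}. The $\phi_i$ extend to localizations, so this isomorphism passes to presheaves and to $\RG_\Phi$. Using it, for $-W$, as the middle map of \eqref{chain} proves (1).

If $n!$ is invertible, use instead the natural map
$$
\pi\colon J\to\Omega,\qquad a_0[a_1|\cdots|a_j]\mapsto\tfrac1{j!}\,a_0\,da_1\cdots da_j\qquad(j\le n).
$$
The formula is a derivation in each of $a_1,\dots,a_j$, so it kills $I_j^{j+1}$ and is well defined on $J$. It is an algebra map with $\pi b=0$, $\pi B=d\pi$ and $\pi\iota=1$. So it is a map of mixed complexes $J(S,W)\to(\Omega,dW,d)$ for every $W$. As $\pi e^h\iota$ is unipotent, $\pi$ is a quasi-isomorphism by Lemma \ref{model}. This proves (2).
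\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
By Popescu's theorem \cite{Popescu}, $Q$ is a filtered colimit of smooth $F$-algebras $Q_i$, and we may assume $f$ is defined over each of them. Put $A_i=Q_i[t^{\pm1}]$. On based free modules, the map $\pi\Tr$ for $A$ is the colimit of the maps $\pi\Tr$ for the $A_i$, and the same holds after applying $-\Lotimes\kappa(\fp)$ for a prime $\fp$ of $A$. If $\fp\in\Nonreg(A,w)$, its contraction lies in $\Nonreg(A_i,w)$ for large $i$; otherwise this happens for no $i$. So the hypotheses of Lemma \ref{fibers} pass to the colimit.
\end{proof}

\section{When does the Connes operator differ from the de Rham differential?}\label{sec:counter}

In this section we prove Theorem \ref{counter}, whose notation we keep. Write $\Omega=\Omega^\cdot_{A/k}$, $\partial_i=\partial/\partial x_i$ and $H_{ba}=H_{ab}$, and put
$$
\alpha_i=dx_i\,\partial_i,\qquad e_{ab}=H_{ab}\,dx_a\,dx_b=-e_{ba},\qquad\theta_i=\sum_{a\ne i}e_{ia}.
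$$
With graded commutators, $[dw,\alpha_i]=\theta_i$. We also have $\theta_i^2=\alpha_i\theta_i=0$ and $\sum_i\theta_i=0$.

\subsection{The transferred Connes operator}

\begin{lem}\label{beta}
There are $A$-linear quasi-isomorphisms $\sigma\colon(\Omega,dw)\to J(A,w)$ and $\rho\colon J(A,w)\to(\Omega,dw)$ such that $\rho\sigma=1$ and $\rho B\sigma$ equals
$$
\beta=\sum_i\alpha_i\prod_{j>i}(1+\theta_j)=\sum_i\alpha_i\prod_{a<i<b}(1+e_{ba}).
$$
\end{lem}

\begin{proof}
All formulas below are defined over $\Z$, where $\Omega$ is torsion free, so ring maps to $\Omega$ respect divided powers. Take $\iota(dx_a)=[x_a]$. Then $h=\sum_{a<b}H_{ab}[x_b|x_a]$ satisfies \eqref{h}, and we set $\sigma=e^h\iota$. Define
$$
\rho(a_0[a_1|\cdots|a_j])=\sum_{i_1<\dots<i_j}a_0\,\partial_{i_1}a_1\cdots\partial_{i_j}a_j\;dx_{i_1}\cdots dx_{i_j}.
$$
Like $\pi$, this map factors through $J$. Cup products of derivations are Hochschild cocycles, so $\rho b=0$. Two disjoint increasing sequences can be shuffled into an increasing one in exactly one way, so $\rho$ is multiplicative. Since $\rho[w]=dw$ and $\rho(h)=0$, it is a chain map with $\rho\sigma=1$.

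Let $\rho_i$ be defined like $\rho$, using the order $i<\dots<n<1<\dots<i-1$. We have
$$
B(a_0[a_1|\cdots|a_j])=\sum_{l=0}^j(-1)^{jl}[a_l|\cdots|a_j|a_0|\cdots|a_{l-1}].
$$
Applying $\rho$ gives the sum of $\partial_{i_0}a_0\cdots\partial_{i_j}a_j\,dx_{i_0}\cdots dx_{i_j}$ over all sequences $(i_0,\dots,i_j)$ that have an increasing cyclic rotation. Thus
$$
\rho B(fy)=\sum_i\partial_if\,dx_i\,\rho_i(y)
$$
whenever $f\in A$ and $y$ is a $k$-linear combination of chains with $a_0=1$. Apply this to $y=e^h[x_{j_1}]\cdots[x_{j_r}]$. The result follows from $\rho_i(h)=\sum_{a<i\le b}e_{ba}=\sum_{j\ge i}\theta_j$.
\end{proof}

Write $\beta=\sum_{m\ge1}\beta_m$, where
$$
\beta_m=\sum_{|I|=m}\alpha_{\min I}\,\theta_{I\smallsetminus\min I},\qquad\theta_I=\prod_{i\in I}\theta_i .
$$
Then $\beta_1=d$, and $\beta_m$ has form degree $2m-1$.

\subsection{Reduction to a question about cycles}
Let $k'=F[H_{ab}]$ and let $\Lambda$ be the exterior algebra over $F$ on the $dx_a$. Let $N=H^n_{(x)}(k'[x])$ be the module of inverse polynomials, and let $v=(x_1\cdots x_n)^{-1}\in N$. Give $\Lambda\otimes N$ the differential $q=\sum_{a\ne b}H_{ab}x_b\,dx_a$. Note that $qv=0$.

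\begin{lem}\label{reduce}
If Theorem \ref{counter} fails, there are cycles $z_1,\dots,z_n$ in $\Lambda\otimes N$ such that $\beta_pv-\sum_jdx_j\,z_j$ is a boundary.
\end{lem}

\begin{proof}
Differentiating $w$ shows that $\Nonreg(A,w)=V(x,\xi)$. This is the intersection of $V(x)$ with the support of $(\Omega,dw)$, so we may take local cohomology along $V(x)$. Up to shift the result is
$$
M=(\Lambda\otimes N\otimes_{k'}k,\ dw).
$$
Changing the signs of the variables of $k$ interchanges $w$ and $-w$. So by \eqref{chain} and Lemma \ref{beta}, failure of the theorem yields an automorphism $\psi$ of $M$ in the derived category of $k$ with $\psi\beta=\pm d\psi$.

The complex $M$ is a finite free Koszul resolution of a shift of $N$, where $\xi_a$ acts on $N$ by $-\sum_bH_{ab}x_b$. Let $\cE=\Lambda\otimes\End_{k'}(N)$. It is a dg subalgebra of $\End_k(M)$, with differential $[dw,-]=[q,-]$. The quasi-isomorphism $\End_k(M)\to\Hom_k(M,N)$ restricts to a bijection on $\cE$. Hence $H(\cE)$ is the graded endomorphism ring of $M$ in the derived category. It has a second grading by form degree.

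The components $\psi_0,\psi_2,\dots$ of $\psi$ have even form degree, since $N$ is even. The component $\psi_0$ is invertible and satisfies $\psi_0d=\pm d\psi_0$. Replacing $\psi$ by $\psi_0^{-1}\psi$, we may assume that $\psi_0=1$ and $\psi\beta=d\psi$.

For distinct $i,j\in I$, the boundary of $\alpha_i\alpha_j\theta_{I\smallsetminus\{i,j\}}$ is $\alpha_j\theta_{I\smallsetminus j}-\alpha_i\theta_{I\smallsetminus i}$. So $m\beta_m$ is homologous to $\sum_j\alpha_j\sum_{|I|=m-1}\theta_I$. For $m\ge2$ this vanishes, since over $\Z$ the inner sum is $(\sum\theta_i)^{m-1}/(m-1)!$. Thus $\beta_m=0$ in $H(\cE)$ for $1<m<p$. In form degree $2p-1$, the equation $\psi\beta=d\psi$ now says that $\beta_p$ is homologous to
$$
[d,T]=\sum_jdx_j\,[\partial_j,T],
$$
where the cycle $T$ represents $\psi_{2p-2}$. Each $[\partial_j,T]$ is a cycle, because $[q,\partial_j]$ lies in $\Lambda\otimes k'$, which is central in $\cE$. Finally, evaluation at $v$ is a chain map $\cE\to\Lambda\otimes N$, because $qv=0$. Take $z_j=[\partial_j,T]v$.
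\end{proof}

\subsection{Matchings}
Give $\Lambda\otimes N$ a $\Z^n$-grading in which $x_a$ and $dx_a$ have weight the $a$-th basis vector, while $v$ and all $e_{ab}$ have weight zero. Then $q$ preserves weight. The weight zero part has a basis consisting, up to sign, of the monomials
$$
\alpha_{i_1}\cdots\alpha_{i_r}\,e_{a_1b_1}\cdots e_{a_lb_l}\,v
$$
with all indices distinct. We regard the indices as vertices and $\mu=e_{a_1b_1}\cdots e_{a_lb_l}$ as a matching. The differential lowers $r$ by one:
$$
q(\alpha_i\mu v)=\theta_i\mu v,\qquad q(\alpha_i\alpha_j\mu v)=(\alpha_j\theta_i-\alpha_i\theta_j)\mu v.
$$
Multiplication by $\theta_i$ joins $i$ to an unused vertex in all possible ways.

We now construct $F$-linear functionals on this complex. Let $\alpha_i^*$ and $e_{ab}^*=-e_{ba}^*$ be dual to $\alpha_iv$ and $e_{ab}v$. Products of these on disjoint sets of vertices denote the duals of the corresponding monomials. On products of the $e_{ab}^*$, composition with $q$ obeys the Leibniz rule, with $e_{ab}^*q=\alpha_a^*-\alpha_b^*$. For disjoint sets of vertices $X$ and $U$, define
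$$
K_{X,U}=\sum_{f\colon U\hookrightarrow X}\ \prod_{b\in U}e^*_{f(b)\,b},\qquad L_{X,U}=\sum_{i\in X}\alpha_i^*\,K_{X\smallsetminus i,\,U}.
$$
For $b\in U$, the coefficient of $\alpha_b^*$ in $K_{X,U}\,q$ is $-(|X|-|U|+1)K_{X,U\smallsetminus b}$. Therefore
\begin{equation}\label{Kq}
K_{X,U}\,q=\sum_{b\in U}L_{X,\,U\smallsetminus b}\qquad\text{if }|X|-|U|+1=p.
\end{equation}
From now on let $U=\{1,\dots,p-1\}$, $X=\{p,\dots,3p-2\}$ and $L=L_{X,U}$.

\begin{lem}\label{detect}
The functional $L$ vanishes on boundaries, and $L(\beta_pv)\ne0$.
\end{lem}

\begin{proof}
We must show that $L(\alpha_j\theta_i\mu v)=L(\alpha_i\theta_j\mu v)$ when $i\ne j$ and $\mu$ avoids $i$ and $j$. Both sides vanish unless $\mu$ matches $U\smallsetminus b$ into $X$ for some $b\in U$, and $i,j\in X\cup\{b\}$. Orient the edges of $\mu$ from $X$ to $U$. If $i,j\in X$, both sides equal $1$. If $i=b$, the right side is zero. The left side is then minus the number of unused vertices of $X$, which is $(2p-1)-1-(p-2)=p$. The case $j=b$ is symmetric.

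By the second formula in Lemma \ref{beta}, $L(\beta_pv)$ counts the pairs consisting of a vertex $i\in X$ and an injection of $U$ into $\{b\in X\mid b>i\}$. Their number is $(p-1)!\binom{2p-1}{p}$, which is $-1$ modulo $p$.
\end{proof}

We also need Wilson's rank formula \cite{Wilson}. Let $Y$ be a set with $|Y|\ge2r-1$. Consider the map $V\mapsto\sum_{b\in V}(V\smallsetminus b)$ from the $F$-span of the $r$-subsets of $Y$ to that of the $(r-1)$-subsets. Its rank is
$$
\sum_{0\le i<r,\ p\,\nmid\, r-i}\left(\binom{|Y|}{i}-\binom{|Y|}{i-1}\right).
$$
So the map is onto for $r=p-1$. For $r=p$ its image has codimension one, and thus consists of the combinations whose coefficients sum to zero.

\begin{lem}\label{move}
For each vertex $j$, the functional $L$ agrees on cycles with a functional that does not involve $j$.
\end{lem}

\begin{proof}
Functionals of the form $Kq$ vanish on cycles. Let $Y$ be the complement of $X$, so that $|Y|=2p-1$. If $j\in Y$, choose $U'\subseteq Y\smallsetminus j$ of size $p-1$. By Wilson's formula for $r=p$ and \eqref{Kq}, the difference $L_{X,U}-L_{X,U'}$ has the form $Kq$.

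Let $j\in X$. Choose $j'\in Y\smallsetminus U$, and put $X_0=X\smallsetminus j$ and $X'=X_0\cup\{j'\}$. Sorting terms by the role of $j$ or $j'$ gives
$$
L_{X,U}-L_{X',U}=(\alpha_j^*-\alpha_{j'}^*)K_{X_0,U}+\sum_{b\in U}(e^*_{jb}-e^*_{j'b})L_{X_0,\,U\smallsetminus b}.
$$
By \eqref{Kq}, this equals
$$
(e^*_{jj'}K_{X_0,U})\,q+\sum_{b\in U}T_b\,L_{X_0,\,U\smallsetminus b},\qquad\text{where }T_b=e^*_{jb}+e^*_{bj'}+e^*_{j'j}.
$$
The set $Y\smallsetminus\{j',b\}$ has $2p-3$ elements. By Wilson's formula for $r=p-1$ and \eqref{Kq}, we have $L_{X_0,U\smallsetminus b}=K_bq$, where $K_b$ is a combination of functionals $K_{X_0,V}$ with $V\subseteq Y\smallsetminus\{j',b\}$. Now $T_b$ and $K_b$ involve disjoint sets of vertices, and $T_bq=0$. Hence $T_bL_{X_0,U\smallsetminus b}=(T_bK_b)q$. So $L$ agrees with $L_{X',U}$ on cycles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose the theorem fails, and let $z_1,\dots,z_n$ be given by Lemma \ref{reduce}. The weight zero part of $dx_j\,z_j$ is a cycle, and each of its monomials involves the vertex $j$. By Lemma \ref{move}, $L$ vanishes on it. Since $L$ also vanishes on boundaries, $L(\beta_pv)=0$. This contradicts Lemma \ref{detect}.
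\end{proof}

\begin{rem}\label{Alinear}
Only Lemma \ref{move} uses more than $3p-2$ variables, and it is not needed if $\psi$ is $A$-linear. Indeed, the derived endomorphism ring of the Koszul complex $(\Omega,dw)$ over $A$ is $\Lambda\otimes k'[x]$, and that of $M$ is its $(x)$-adic completion. So $T$ may be taken to be multiplication by a form. Then $z_j\in\Lambda\otimes k'v$, and $L$ kills $dx_j\,z_j$ because no $\alpha_i$ occurs in it. For $p=2$ the same argument works with $n=3$: replace $L$ by the functional equal to $1$ on each of the three monomials $\alpha_ie_{ab}v$. It vanishes on boundaries, and it does not vanish on $\beta_2v=\alpha_2e_{31}v$.
\end{rem}

\end{document}
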